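\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Asymptotic Electromagnetic Fields in\\ Non-Relativistic QED at
Arbitrary Energies}
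\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ non-relativistic electrons of arbitrary non-zero charge, minimally
coupled to the ultraviolet-cutoff quantized radiation field, asymptotic
creation and annihilation operators are shown to exist on the entire form
domain of the Hamiltonian. This removes the energy threshold $\Sigma+mc^2/2$
from theorems of Fr\"ohlich, Griesemer and Schlein and of Griesemer and Zenk.
The proof rests on a new propagation estimate: as a consequence of Cherenkov
radiation, the electrons are asymptotically not faster than light, whatever
their energy.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the radiation that escapes from a system of
non-relativistic electrons coupled to the quantized electromagnetic field. We
show that {\em asymptotic electromagnetic fields exist on all states of finite
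energy}.

For massive bosons such a statement follows directly from Cook's method
\cite{HK}. A photon wave function, however, decays only like $1/t$ along the
light cone, and its interaction with a charge that stays on the cone is not
integrable in time. Huygens' principle, brought into scattering theory by
Buchholz \cite{Bu}, settles the matter if the charges are known to keep away
from the cone. With non-relativistic kinematics there is no obvious reason why
they should.

Fr\"ohlich, Griesemer and Schlein \cite{FGS} constructed the asymptotic fields
on states whose energy lies below $\Sigma+mc^2/2$, where $\Sigma$ is an
ionization threshold. There, conservation of energy keeps the electrons
strictly slower than light. For products of field operators they also had to
restrict the photon energies. Griesemer and Zenk \cite{GZ} removed this second
restriction, but kept the bound $\Sigma+mc^2/2$ for the vector to which the
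product is applied. Chen, Fr\"ohlich and Pizzo \cite{CFP} obtained asymptotic
fields on the scattering states of one slow, weakly coupled electron. If the
electrons are non-relativistic and not confined, none of these results provides
a domain that is known to be dense. The obstruction is discussed in
\cite[Sect.~2.7]{Gri}.

The physical idea behind our approach is that a charge which outruns light
emits {\em Cherenkov radiation}, and cannot afford to do so for long. (See
\cite{DFP} for a spectral consequence of this effect in a scalar model.) One
should therefore expect the asymptotic speed of the electrons to be at most $c$
at all energies. This does not take them off the light cone. But it implies
that an electron which remains on the cone must follow one of its generators.
It can then disturb only photons with nearly the same direction of propagation,
and these make up a negligible part of any given wave function.

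We now describe the model and the results. In units where $\hbar=m=c=1$ the
Hamiltonian is
\begin{equation}\label{eq:H}
 H=\sum_{j=1}^N\frac12\big(p_j+A(x_j)\big)^2+U(x_1,\dots,x_N)+H_f .
\end{equation}
The potential $U$ may be the Coulomb potential of any atom or molecule with
static nuclei. We need no assumption on its behavior at infinity, and the
interaction among the electrons need not be repulsive. The vector potential
$A$ contains a smooth form factor $\kappa$. Its value $\kappa(0)$ is, up to
normalization, the charge of the electron, and may be any number other than
zero. Let $K=H-\inf\sigma(H)+1$ and $h_t=e^{-i|k|t}h$. Our main result is that
the limits
\begin{equation}\label{eq:main}
 a_+^{\#}(h)\psi=\lim_{t\to\infty}e^{iHt}a^{\#}(h_t)e^{-iHt}\psi
\end{equation}
exist for {\em all} $\psi\in D(K^{1/2})$ and all $h$ with
$\int(1+|k|^{-1})|h|^2dk<\infty$. Here $a^\#$ is a creation or an annihilation
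operator. For smooth $h$ with compact support away from $k=0$ the convergence
even holds in norm:
\begin{equation}\label{eq:rate}
 \big\|\big(e^{iHt}a^{\#}(h_t)e^{-iHt}-a_+^{\#}(h)\big)K^{-\rho}\big\|
 \le C(\ln t)^{-s},\qquad t\ge2,
\end{equation}
for all $\rho>1/2$ and $s>0$. Products of field operators and Weyl operators
converge as well. The underlying propagation estimate says that, up to a
probability of order $(\ln t)^{-s}$, no electron travels further than
$t+t(\ln t)^{-s}$ in time $t$.

The condition $\kappa(0)\neq0$ holds in the physical model, but it is not
needed in \cite{FGS,GZ}. We use it in an essential way, and for form factors
that vanish at the origin we do not improve on these papers. We do not claim
that the rate in \eqref{eq:rate} is optimal.

The proof has three steps.

First, we represent the time evolution by {\em random trajectories} of the
electrons and of finitely many classical field amplitudes. Along every
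trajectory the amplitudes obey Maxwell's equations with the electrons as
sources. At every fixed time they look like Gaussian white noise, up to an
entropy controlled by the energy. This step combines known devices: the joint
measurement of conjugate observables with an auxiliary system \cite{AK}, Bohm's
velocity field \cite{Bo}, the superposition principle for the continuity
equation \cite{AGS}, and Gross' logarithmic Sobolev inequality \cite{Gro}. The
use of random paths for wave functions of finite energy goes back to Carlen
\cite{Ca}.

Second, we show that the radiation of a superluminal trajectory would stand out
from this noise. As in the statistical problem of detecting a path in a noisy
background \cite{ACHZ}, the signal has to be compared with the number of
possible patterns. The geometric input is that a curve of finite length is
nearly straight at most scales, an elementary form of an idea of Jones
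\cite{Jo}. By repeating the argument in a sequence of Lorentz frames we obtain
an error smaller than any power of $1/\ln t$.

Third, we decompose $h$ into small angular caps. By the second step the
electrons meet only a bounded number of them in a time interval $[T,2T]$, and
by the first step each of these contributes little.

Section~\ref{sec:model} contains the assumptions and the construction of the
trajectories. The propagation estimate, Theorem~\ref{thm:prop}, is proven in
Section~\ref{sec:prop}. The asymptotic fields are constructed in
Section~\ref{sec:fields} (Theorems~\ref{thm:main} and \ref{thm:many}) and the
Weyl operators in Section~\ref{sec:weyl}. The proofs of two lemmas of classical
analysis are deferred to appendices.

\section{The Model and Its Trajectories}\label{sec:model}

\subsection{Assumptions and Notations}

The one-photon space is
$\fh=\{f\in L^2(\R^3;\C^3):k\cdot f(k)=0\}$, with inner product $(f,g)$
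antilinear in $f$. Let $\omega(k)=|k|$, and let $L^2_\omega\subset\fh$ be the
space with norm $\|f\|_\omega=\|(1+\omega^{-1})^{1/2}f\|$. The space
$\fD=\fh\cap C_0^\infty(\R^3\setminus\{0\};\C^3)$ is dense in $L^2_\omega$. On
the Fock space $\F$ over $\fh$ we set $H_f=d\Gamma(\omega)$,
$\phi(f)=(a(f)+a^*(f))/\sqrt2$ and $W(f)=e^{i\phi(f)}$. Then
\[
 [\phi(f),\phi(g)]=i\Ima(f,g),\qquad
 \|a^\#(f)(H_f+1)^{-1/2}\|\le\|f\|_\omega .
\]
The vector potential is $A(x)=\phi(G_x)$, where the three components of $G_x$
are the elements of $\fh$ defined by
$(G_x,f)=\int\kappa(k)|k|^{-1/2}e^{ik\cdot x}f(k)\,dk$. We assume throughout:
\begin{itemize}
\item[(A1)] $U\in L^2_{\rm loc}(\R^{3N})$ is real, and
$U_-\le\eps(-\Delta)+C_\eps$ for every $\eps>0$.
\item[(A2)] $\kappa\in C_0^\infty(\R^3)$ is real, and $\kappa(0)\ne0$.
\end{itemize}
The Hamiltonian $H$ is the Friedrichs extension of \eqref{eq:H} in
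$\cH=L^2(\R^{3N})\otimes\F$. Its form domain $Q=D(K^{1/2})$ is the intersection
of the form domains of $-\Delta$, $U_+$ and $H_f$; see \cite[Lemma~18]{FGS} and
its proof. In particular $H_f^{1/2}$ and $\pi_j=p_j+A(x_j)$ are bounded from
$Q$ to $\cH$. If $U$ is symmetric, all results can be restricted to
antisymmetric wave functions.

We write $\psi_t=e^{-iHt}\psi$ and $f_t=e^{-i\omega t}f$. With $f\in\fD$ we
associate the classical, divergence-free vector potential
\begin{equation}\label{eq:Af}
 A_f(t,x)=-\Ima(G_x,f_t)
 =\Rea\int i\kappa(k)|k|^{-1/2}f(k)\,e^{i(k\cdot x-|k|t)}\,dk .
\end{equation}
The operator $W(f_t)$ leaves $Q$ invariant, and
\begin{equation}\label{eq:shift}
\begin{split}
 W(f_t)^*\pi_jW(f_t)&=\pi_j+A_f(t,x_j),\\
 W(f_t)^*H_fW(f_t)&=H_f+\phi(i\omega f_t)+\tfrac12(f,\omega f).
\end{split}
\end{equation}

\subsection{Random Trajectories}

For a path $x(t)\in\R^{3N}$ and a set of times $I$ let
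\[
 \cA(I)=\sum_{j}\int_I(1+|\dot x_j|^2)\,dt,\qquad
 \ell(I)=\sum_{j}\int_I(1+|\dot x_j|^2)^{1/2}dt .
\]
By the Schwarz inequality,
\begin{equation}\label{eq:length}
 \ell(I)^2\le N|I|\,\cA(I).
\end{equation}

\begin{lemma}\label{lem:paths}
Let $\psi\in D(H)$ be normalized and $\cE=\sprod{\psi}{K\psi}$. Let $I$ be a
compact interval and $V\subset\fD$ a finite-dimensional real subspace, with
real dual $V^*$. There is a random, absolutely continuous path
$I\ni t\mapsto(x(t),Z_t)\in\R^{3N}\times V^*$ with the following properties.
The constant $C$ depends on $H$ only.
\begin{itemize}
\item[i)] $x(t)$ has the probability density $\|\psi_t(x)\|_\F^2$, and
$\Ex Z_t(f)=\sprod{\psi_t}{\phi(f_t)\psi_t}$.
\item[ii)] Almost surely, for all $f\in V$ and $t_1,t_2\in I$,
\[
 Z_{t_2}(f)-Z_{t_1}(f)=\sum_j\int_{t_1}^{t_2}A_f(t,x_j(t))\cdot\dot x_j(t)\,dt .
\]
\item[iii)] $\Ex\,\cA(I)\le C\cE|I|$.
\item[iv)] Let $\fF\subset V$ be a finite set of functions that vanish for
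$|k|<k_0$ and have norm at most $\sigma$. Let $\fF(x)\subset\fF$ depend
measurably on $x\in\R^{3N}$ and have at most $e^S$ elements, where $S\ge1$.
Then, for every $t\in I$,
\[
 \Prob\Big(|Z_t(f)|>3\sigma\sqrt S\ \text{ for some }f\in\fF(x(t))\Big)
 \le\frac{1+C\cE/k_0}{S}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $\F\otimes\F$, the Fock space over $\fh\oplus\fh$, consider
\[
 Z(f)=\phi(f)\otimes1+1\otimes\phi(\bar f),\qquad f\in V .
\]
These operators commute, because $\Ima(\bar f,\bar g)=-\Ima(f,g)$. Let
$e_1,\dots,e_d$ be a basis of $V$ that is orthonormal for $\Rea(\cdot,\cdot)$.
The vectors $u_l=(e_l\oplus\bar e_l)/\sqrt2$ are orthonormal in $\fh\oplus\fh$,
and $Z(e_l)=a(u_l)+a^*(u_l)$. We may therefore identify
\[
 \cH\otimes\F=L^2\big(\R^{3N}\times\R^d,\,dx\,d\gamma(z);\,\F'\big),
\]
where $\gamma$ is the standard Gaussian measure, $Z(e_l)=z_l$,
$a(u_l)=\partial/\partial z_l$, and $\F'$ is the Fock space of the remaining
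modes. Let $\Omega$ be the vacuum, and put
\[
 \Psi_t=e^{iH_ft}\psi_t\otimes\Omega,\qquad
 \Pi_{j,t}=e^{iH_ft}\pi_j\psi_t\otimes\Omega .
\]
Both are norm continuous in $t$. Define
\[
 d\varrho_t=\|\Psi_t(x,z)\|^2dx\,d\gamma(z),\qquad
 v_j(t,x,z)=\frac{\Rea\sprod{\Psi_t(x,z)}{\Pi_{j,t}(x,z)}}{\|\Psi_t(x,z)\|^2},
\]
with $v_j=0$ where $\Psi_t=0$. Then
\begin{equation}\label{eq:kin}
 \int|v_j|^2d\varrho_t\le\|\pi_j\psi_t\|^2\le C\cE .
\end{equation}

We claim that, for $b\in C_0^\infty(\R^{3N+d})$,
\begin{equation}\label{eq:cont}
 \frac{d}{dt}\int b\,d\varrho_t=\sum_j\int v_j\cdot
 \Big(\nabla_{x_j}b+\sum_lA_{e_l}(t,x_j)\,\partial_{z_l}b\Big)d\varrho_t .
\end{equation}
By Fourier transformation in $z$ it suffices to consider
$b=\chi(x)e^{i\xi\cdot z}$ with $\chi\in C_0^\infty$. With $f=\sum\xi_le_l$ we
then have
$\int b\,d\varrho_t=\sprod{\Omega}{W(\bar f)\Omega}\sprod{\psi_t}{\chi W(f_t)\psi_t}$.
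The operator $\chi W(f_t)$ and its adjoint preserve $Q$, so the derivative can
be computed with the quadratic form of $H$. The potential drops out, and the
commutator with $H_f$ cancels the derivative of $W(f_t)$. By \eqref{eq:shift},
\[
 \frac{d}{dt}\sprod{\psi_t}{\chi W(f_t)\psi_t}
 =\frac12\sum_j\Big(\sprod{\pi_j\psi_t}{B_j\psi_t}
  +\sprod{\psi_t}{B_j\cdot\pi_j\psi_t}\Big),
\]
where $B_j=i[\pi_j,\chi W(f_t)]=(\nabla_{x_j}\chi+i\chi A_f(t,x_j))W(f_t)$.
This is \eqref{eq:cont}.

We now use the superposition principle \cite[Theorem~8.2.1]{AGS}. It states
that if a weakly continuous family of probability measures $\varrho_t$ on a
Euclidean space solves the continuity equation for a Borel vector field in
$L^2(d\varrho_t\,dt)$, then there is a probability measure on the absolutely
continuous integral curves of this field whose marginal at every time $t$ is
$\varrho_t$. It applies to \eqref{eq:cont} by \eqref{eq:kin} and because the
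$A_{e_l}$ are bounded. This proves i)--iii).

Statement iv) involves only the joint distribution of $x$ and the $Z(f)$,
$f\in\fF$, in the state $\Psi_t$. So we may assume that $\fF$ spans $V$. The
$u_l$ are then supported in $|k|\ge k_0$, and the second Fock space is in its
vacuum. Hence $u(x,z)=\|\Psi_t(x,z)\|$ satisfies
\[
 \int|\nabla_zu|^2dx\,d\gamma\le\sum_l\|a(u_l)\Psi_t\|^2
 \le\sprod{\psi_t}{H_f\psi_t}/k_0 .
\]
Let $E_x\subset\R^d$ be the set where $|Z(f)|>3\sigma\sqrt S$ for some
$f\in\fF(x)$. Under $\gamma$ the variable $Z(f)$ has variance $\|f\|^2$, so
$\gamma(E_x)\le2e^Se^{-9S/2}\le e^{-S}$. For fixed $x$, with norms in
$L^2(\gamma)$, Jensen's inequality gives
\[
 S\int_{E_x}u^2d\gamma\le\int u^2\ln\frac{u^2}{\|u\|^2}\,d\gamma
 +\|u\|^2\ln\int e^{S1_{E_x}}d\gamma .
\]
The first term is at most $2\|\nabla_zu\|^2$ by the logarithmic Sobolev
inequality \cite{Gro}, and the second is at most $\|u\|^2\ln2$. Integration over
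$x$ proves iv).
\end{proof}

\section{A Propagation Estimate at All Energies}\label{sec:prop}

The purpose of this section is to prove that the trajectories of
Lemma~\ref{lem:paths} respect the speed of light on large scales.

\begin{theorem}\label{thm:prop}
For every $s>0$ there is a constant $C$ with the following property. Let
$T=2^\nu$, with $\nu$ a positive integer. Let $\psi$ and $\cE$ be as in
Lemma~\ref{lem:paths}, and let $\fF_0\subset\fD$ be finite. Then
$V\supset\fF_0$ can be chosen so that the trajectories on $[T,2T]$ satisfy
\begin{equation}\label{eq:causal}
 |x_j(t)-x_j(t')|\le|t-t'|+\nu^{-s}T
 \qquad\text{for all $j$ and all }t,t'\in[T,2T]
\end{equation}
with probability at least $1-C\cE\nu^{-s}$.
\end{theorem}

The following consequence does not refer to trajectories.

\begin{corollary}\label{cor:prop}
Let $s>0$. For a Borel set $B\subset\R^{3N}$ and $t\ge2$, let $B_t$ be the set
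of all $x$ such that $\max_j|x_j-y_j|<t+t(\ln t)^{-s}$ for some $y\in B$. Then,
for all $\psi\in Q$,
\[
 \|1_{x\notin B_t}\,e^{-iHt}\psi\|^2\le\|1_{x\notin B}\,\psi\|^2
 +C_s(\ln t)^{-s}\|K^{1/2}\psi\|^2 .
\]
\end{corollary}

\begin{proof}
We may assume that $t$ is large and that $\psi\in D(H)$ is normalized. Apply
Theorem~\ref{thm:prop}, with exponent $s+1$ and $t\le T<2t$, to $e^{iHT}\psi$,
and use Lemma~\ref{lem:paths} i) at the times $T$ and $T+t$.
\end{proof}

\subsection{Test Waves}

Points of space-time are written as $X=(t,x)$. The norm $|X|$ and the open balls
$B(p,r)$ are Euclidean. We put
\[
 u(X)=\big||t|-|x|\big|,\qquad\zeta(u)=\min(u,1/u).
\]
A {\em wave} is a real one-form
\[
 \alpha=\Rea\int e^{i(k\cdot x-|k|t)}\big(c_0(k)\,dt+c(k)\cdot dx\big)\frac{dk}{|k|}
\]
with coefficients in $C_0^\infty(\R^3\setminus\{0\})$ that satisfy the Lorenz
condition $|k|c_0+k\cdot c=0$. Let $c_\perp$ be the part of $c$ orthogonal to
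$k$, and
\[
 \|\alpha\|^2=\int\big(|c|^2-|c_0|^2\big)\frac{dk}{|k|}
 =\int|c_\perp|^2\frac{dk}{|k|}.
\]
The associated real bilinear form is denoted by $(\alpha,\alpha')$. Pull-back by
a translation, a dilation or a Lorentz boost maps waves to waves and preserves
$\|\alpha\|$. If $\kappa\neq0$ on the support of $c$, then by \eqref{eq:Af}
\begin{equation}\label{eq:gauge}
\begin{gathered}
 \alpha=A_f\cdot dx+d\chi,\qquad\text{where}\\
 f=\frac{-i\,c_\perp}{\kappa\,|k|^{1/2}}\in\fD,\qquad
 \chi=\Rea\int ic_0\,e^{i(k\cdot x-|k|t)}\frac{dk}{|k|^2}.
\end{gathered}
\end{equation}

The next lemma expresses the Cherenkov effect: there are waves of arbitrarily
small norm whose integral along a given spacelike line is of order one. For
$M\ge1$ let
\[
 \cW_M=\{w=(w_0,\vec w)\in\R^4:\ |w|\le M,\ |\vec w|\ge|w_0|+1/2\}.
\]

\begin{lemma}\label{lem:waves}
For every $M\ge1$ there is a constant $C_M$ such that, for every $\Lambda\ge4$,
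there is a set $\cT$ of at most $C_M\Lambda^4$ waves, including $0$, with the
following properties.
\begin{itemize}
\item[i)] For each $\alpha\in\cT$, $c_0=0$, $c$ is supported in $1<|k|<2$, and
$\|\alpha\|^2\le C_M/\Lambda$.
\item[ii)] For each $w\in\cW_M$ there is an $\alpha\in\cT$ with
$\int_\R\alpha(yw)\cdot w\,dy\ge3$.
\item[iii)] For $\alpha,\alpha'\in\cT$, with $C$ depending on $M$ and $\Lambda$,
\begin{gather}
 |\alpha(X)|+|\nabla\alpha(X)|+\big|(\alpha,\alpha'(\cdot-X))\big|
 \le\frac{C}{1+|X|},\label{eq:decay1}\\
 |\alpha(X)|\le C\Big(\frac{\zeta(u(X))}{|X|}+\frac1{|X|^2}\Big).\label{eq:decay2}
\end{gather}
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{app:waves}. It will be important that the
leading term in \eqref{eq:decay2} vanishes on the light cone.

Given an integer $n$, a {\em detector} is a wave of the form
\[
 D(X)=\sum_{7n<i\le8n}2^{-i}\alpha_i(2^{-i}X),\qquad\alpha_i\in\cT .
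\]
Its $n$ terms have disjoint frequency supports, contained in
$2^{-8n}<|k|<2^{-7n}$. Hence any two detectors satisfy
\begin{equation}\label{eq:det}
 \|D\|^2\le\frac{C_Mn}{\Lambda},\qquad
 \big|(D,D'(\cdot-X))\big|\le\frac{C2^{8n}}{|X|},\qquad
 |\nabla D(X)|\le\frac{C2^{-7n}}{2^{7n}+|X|}.
\end{equation}

\subsection{Detecting Superluminal Motion}

Fix a unit vector $e\in\R^3$. We call $\theta(X)=e\cdot x-t$ the {\em level} of
$X$. It is $\sqrt2$-Lipschitz, and it cannot increase along a future-directed
causal curve.

A {\em chain} $\Gamma$ is a family of $N$ oriented polygonal arcs in $\R^4$. Let
$\mu$ be its arclength measure and $\mu_-$ the negative variation of the time
coordinate along it, both counted with multiplicity. The {\em flux} $\Phi(a)$
is the number of final points of the arcs with level greater than $a$, minus
the number of initial points with level greater than $a$. We shall consider
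chains such that, for some $g>0$ and $L\ge1$,
\begin{equation}\label{eq:chain}
\begin{gathered}
 \Phi(a)\ge1\quad\text{for }0<a<g,\qquad\mu_-(\R^4)\le g/200,\\
 \mu(|\theta|\le r)\le Lr\quad\text{for }r\ge g.
\end{gathered}
\end{equation}

Given $M$, we say that $\Gamma$ is {\em $\eta$-flat at $(p,r)$} if there are a
vector $w\in\cW_M$ and at most $M$ subarcs of $\Gamma$, with non-overlapping
parameter intervals and total length at most $Mr$, such that:
\begin{itemize}
\item the rest of $\Gamma$ does not meet $B(p,r)$;
\item each subarc has a parametrization $Y:[-2r,2r]\to\R^4$ with
$|Y(y)-p-yw|\le\eta r$;
\item these parametrizations agree with the orientation of $\Gamma$ more often
than they disagree.
\end{itemize}
Thus a flat chain looks like a positive multiple of a spacelike line.

\begin{lemma}\label{lem:flat}
Let $L\ge1$, $M=240L$ and $0<\eta,\beta<1$. The following holds for all
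sufficiently large integers $k_1$, depending on $N,L,\eta,\beta$. If $\Gamma$
satisfies \eqref{eq:chain}, there is a subset of $(0,g)$ of measure at least
$g/2$, each element of which is the level of a point $p$ of $\Gamma$ such that
\begin{itemize}
\item[i)] $\mu(B(p,r))\le Mr$ for all $r>0$;
\item[ii)] $\Gamma$ is $\eta$-flat at $(p,2^{-k}g)$ for all but at most
$\beta k_1$ of the integers $1\le k\le k_1$.
\end{itemize}
\end{lemma}

This lemma is proven in Appendix~\ref{app:flat}. We use it to find many
detectors that respond to $\Gamma$.

\begin{proposition}\label{prop:detect}
Let $L\ge1$, $M=240L$ and $\Lambda\ge4$, and let $n$ be sufficiently large,
depending on $N,L,\Lambda$. Suppose that $\Gamma$ satisfies \eqref{eq:chain},
where $g$ is a power of two, and that
\[
 2^{20n}\le g\le2^{22n},\qquad\mu(\R^4)\le2^{2\sqrt n}g .
\]
Then there are $m=2^{10n}$ points $p_l$ of $\Gamma$, whose levels are at least
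$2^{9n+1}$ apart, and detectors $D_l$, such that
\[
 \int_\Gamma D_l(\cdot-p')\ge n/2\qquad\text{whenever }|p'-p_l|\le1 .
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends on $M$ and $\Lambda$ only. A large integer $b$ and
small numbers $\eta\le1/(24M)$ and $\beta$ will be chosen at the end. Apply
Lemma~\ref{lem:flat} with $k_1=\log_2g$. For large $n$, a set of measure $g/2$
contains $m$ points that are $2^{9n+1}$ apart. So it suffices to construct a
detector for each point $p$ provided by the lemma. We take $p$ as the origin.

Let $\mathcal B$ be the set of integers $1\le k\le\log_2g+2\sqrt n+1$ such that
$\Gamma$ is not $\eta$-flat at $(0,2^k)$. Then
$|\mathcal B|\le22\beta n+2\sqrt n+2$. Let $O$ be the union of the region
$|X|\ge2^{2\sqrt n}g$ and of the shells $2^{k-1}\le|X|<2^k$ with
$k\in\mathcal B$. Then
\begin{equation}\label{eq:O}
 \int_O\frac{d\mu}{|X|}\le2M|\mathcal B|+1 .
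\end{equation}
A point $X\notin O$ of $\Gamma$ with $|X|\ge1$ lies in a shell $r/2\le|X|<r$
such that $\Gamma$ is flat at $(0,r)$. Hence $|X-yw|\le\eta r$ for some
$w\in\cW_M$ and some $y$ with $|y|\ge(1/2-\eta)r/M$. Since $u(yw)\ge|y|/2$,
\begin{equation}\label{eq:offcone}
 u(X)\ge|y|/2-2\eta r\ge|X|/(8M).
\end{equation}

Let $7n<i\le8n$ and $r=2^{i+b}$. If $i+b\in\mathcal B$, put $\alpha_i=0$.
Otherwise $\Gamma$ is flat at $(0,r)$ with some direction $w$, and we choose
$\alpha_i$ for this $w$ according to Lemma~\ref{lem:waves} ii). In this case we
estimate the integral of $\alpha^{(i)}(X)=2^{-i}\alpha_i(2^{-i}X)$ as follows.

Let $Y$ be one of the subarcs in the definition of flatness, and let $P(y)=yw$
for $|y|\le2r$. Then
\[
 \int_Y\alpha^{(i)}-\int_P\alpha^{(i)}
 =\int\big(\alpha^{(i)}(Y)-\alpha^{(i)}(P)\big)\cdot dY
  +\int\alpha^{(i)}(P)\cdot d(Y-P).
\]
After an integration by parts in the last term, this is seen to be bounded by
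$C\eta(r^22^{-2i}+r2^{-i})\le C\eta4^b$. By \eqref{eq:decay2},
$\int_P\alpha^{(i)}\ge3-C2^{-b}$, which is positive for large $b$. The subarcs
together therefore contribute at least $3-C2^{-b}-C\eta4^b$.

The rest of $\Gamma$ lies in $|X|\ge r$. There, \eqref{eq:decay2} and
\eqref{eq:offcone} give
\[
 |\alpha^{(i)}(X)|\le\frac{C2^i}{|X|^2}
 +C\,1_O(X)\frac{\zeta(2^{-i}u(X))}{|X|}.
\]
By Lemma~\ref{lem:flat} i), the first term contributes at most $C2^{-b}$. The
second term we sum over $i$ before integrating, and we use
$\sum_{i\in\Z}\zeta(2^{-i}u)\le4$ and \eqref{eq:O}. For
$D=\sum_i\alpha^{(i)}$ we obtain
\[
 \int_\Gamma D\ge(n-|\mathcal B|)\big(3-C2^{-b}-C\eta4^b\big)-C(|\mathcal B|+1),
\]
provided the second factor is positive. We choose $b$, and then $\eta$, so that
this factor is at least $2$. If $\beta$ is small and $n$ is large, it follows
that $\int_\Gamma D\ge n$. Finally, by \eqref{eq:det} and Lemma~\ref{lem:flat}
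i), a shift of $D$ by a vector of length at most one changes the integral by at
most $Cn2^{-7n}$.
\end{proof}

\subsection{Improving a Bound on the Speed}\label{sec:step}

We now prepare the inductive step in the proof of Theorem~\ref{thm:prop}.
Roughly speaking, if the electrons have speed at most $1+\eps$ on the time scale
$2^n$, then they have speed at most $1+\delta\eps$ on the time scale $2^{22n}$.

Fix $0<\delta<1$. Put $L=C_0N/\delta$, where $C_0$ is a sufficiently large
absolute constant, and $M=240L$. The number $\Lambda$ will be fixed below. Let
$n$ be large, let $m=2^{10n}$, and suppose that
\begin{equation}\label{eq:eps}
 2^{-\sqrt n}\le\eps\le2^{\sqrt n}.
\end{equation}
Put $q=\eps/(2+\eps)$. For a unit vector $e$ we use the coordinates
$\theta=e\cdot x-t$, $\bar\theta=e\cdot x+t$, $x_\perp=x-(e\cdot x)e$, and
define
\[
 R:(\theta,\bar\theta,x_\perp)\mapsto(\theta,\,q\bar\theta,\,\sqrt q\,x_\perp).
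\]
This map is $\sqrt q$ times a Lorentz boost of norm $q^{-1/2}$. It is symmetric,
its eigenvalues lie in $[q,1]$, and it preserves levels.

Choose a $2^{-n}$-dense set $\mathcal N$ of $O(2^{2n})$ unit vectors. An
{\em array} is a wave of the form
\[
 \alpha=R^*\Big(\sum_{l=1}^mD_l(\cdot-Rp_l)\Big),
\]
where $R^*$ denotes pull-back, $e\in\mathcal N$, the $D_l$ are detectors, and
the {\em sites} $p_l\in\Z^4$ have levels at least $2^{9n}$ apart. Since
$\sum_{l'\ne l}|Rp_l-Rp_{l'}|^{-1}\le Cn2^{-9n}$, it follows from \eqref{eq:det}
that, for large $n$,
\begin{equation}\label{eq:array}
 \|\alpha\|^2\le2C_M\,mn/\Lambda,\qquad\sup|\nabla\alpha|\le C2^{-14n}.
\end{equation}
The frequencies of $\alpha$ lie between $q2^{-8n}\ge2^{-9n}$ and $2^{-7n}$. By
(A2), $|\kappa|\ge|\kappa(0)|/2$ there if $n$ is large. Thus \eqref{eq:gauge}
applies, and
\begin{equation}\label{eq:array2}
 \|f\|\le2\|\alpha\|/|\kappa(0)|,\qquad
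 \sup|\chi|\le C\sqrt{n/q}\;\|\alpha\|=o(m).
\end{equation}
To see the second bound, note that $\int(|c_0|^2+|c|^2)|k|^{-1}dk$ equals
$\|\alpha\|^2$ before the pull-back. This integral is invariant under dilations,
and the boost multiplies it by at most $1/q$. Now use the Schwarz inequality and
the fact that $\int|k|^{-3}dk\le Cn$ on the frequency support.

For $t\in\R$ and $x\in\R^{3N}$, let $\fF(t,x)$ be the set of functions $f$ that
arise in this way from arrays all of whose sites lie within distance $2^{23n}$
of the set $\{(t,x_1),\dots,(t,x_N)\}$. For large $n$ there are at most
$2^{93n}$ choices for each site, and at most $(C_M\Lambda^4)^n$ choices for each
detector. Hence $|\fF(t,x)|\le e^S$ with $S=C_M'\,mn\ln\Lambda\ge m$. If
$\sigma$ is the bound on $\|f\|$ given by \eqref{eq:array} and
\eqref{eq:array2}, then
\[
 3\sigma\sqrt S\le\frac{C_M''}{|\kappa(0)|}
 \Big(\frac{\ln\Lambda}{\Lambda}\Big)^{1/2}mn .
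\]
The constants $C_M'$ and $C_M''$ depend on $M$ only. {\em We fix $\Lambda$ so
large that the right side is at most $mn/10$.}

Given a trajectory, we call the time $t$ {\em quiet} if $\fF(t,x(t))\subset V$
and $|Z_t(f)|\le mn/10$ for all $f\in\fF(t,x(t))$. Suppose that $V$ contains
$\fF(t,x)$ for all $|x|\le r_0$. Then Lemma~\ref{lem:paths} iv), with
$k_0=2^{-9n}$, shows that
\begin{equation}\label{eq:quiet}
 \Prob\big(|x(t)|\le r_0\text{ and $t$ is not quiet}\big)\le C\cE2^{-n},
\end{equation}
uniformly in $r_0$.

For an interval $I$ with endpoints in $2^n\Z$ we measure the violation of the
speed bound $1+\eps$ by
\[
 \Delta_n(\eps,I)=\sum_{j=1}^N\ \sum_{t\in2^n\Z,\ [t,t+2^n]\subset I}
 \Big(|x_j(t+2^n)-x_j(t)|-(1+\eps)2^n\Big)_+ .
\]
A {\em block} is a dyadic interval of length $\tau=2^{21n}$. A block $I$ is
{\em good} if both of its endpoints are quiet and $\cA(I)\le2^n\tau$.

\begin{lemma}\label{lem:block}
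Let $n$ be sufficiently large, depending on $N,\delta,\kappa$, and assume
\eqref{eq:eps}. Let $e\in\mathcal N$, and let $y_1(t)\ge\dots\ge y_N(t)$ be the
numbers $e\cdot x_j(t)-t$ in decreasing order. If $I=[t_1,t_2]$ is a good block,
then
\[
 y_i(t_2)-y_i(t_1)\le\delta\eps\tau+200\,\Delta_n(\eps,I),\qquad i=1,\dots,N.
\]
\end{lemma}

\begin{proof}
Suppose that this fails for some $i$, and write $\Delta=\Delta_n(\eps,I)$. Let
$g$ be the largest power of two not exceeding $\delta\eps\tau+200\Delta$. Let
$\Gamma_0$ be the chain with vertices $(t,x_j(t))$, $t\in I\cap2^n\Z$, and let
$\Gamma=R\Gamma_0$. We check that a translate of $\Gamma$ satisfies the
hypotheses of Proposition~\ref{prop:detect}.

If $y_i(t_1)<a<y_i(t_2)$, then at least $i$ final points and at most $i-1$
initial points have level greater than $a$. So the flux is positive on an
interval of length $g$, which we translate to $(0,g)$. By \eqref{eq:length},
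$\Delta\le\ell(I)\le(N2^n)^{1/2}\tau$. Together with \eqref{eq:eps} this gives
$2^{20n}\le g\le2^{22n}$.

Consider an edge $E=(2^n,v)$ of $\Gamma_0$, and let $d=(|v|-(1+\eps)2^n)_+$. The
time component of $RE$ is
\[
 \tfrac12(1-q)\big((1+\eps)2^n-e\cdot v\big)\ge-d/2 .
\]
Hence $\mu_-(\R^4)\le\Delta/2\le g/200$. If $d=0$, then
$q|\bar\theta(E)|\le\eps2^n$ and
\[
 q|v_\perp|^2\le q\big((1+\eps)2^n+e\cdot v\big)\big((1+\eps)2^n-e\cdot v\big)
 \le2\eps2^n\big(\eps2^n+|\theta(E)|\big).
\]
A general edge is within distance $d$ of one with $d=0$, and $R$ is a
contraction. So in all cases, with an absolute constant $C$,
\begin{equation}\label{eq:edge}
 |RE|\le C\big(\eps2^n+d+|\theta(E)|\big),\qquad\theta(E)\le\eps2^n+d .
\end{equation}
Thus the positive variation of $\theta$ along each arc is at most
$\eps\tau+\Delta\le2g/\delta$. The total variation of $\theta$ along the part of
an arc in $\{|\theta|\le r\}$ is therefore at most $2r+4g/\delta$. By
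\eqref{eq:edge}, $\mu(|\theta|\le r)\le Lr$ for $r\ge g$, if $C_0$ is large
enough. Finally, $|\theta(E)|\le(2+\eps)2^n+d$ and \eqref{eq:eps} give
$\mu(\R^4)\le CN(1+1/\eps)g/\delta\le2^{2\sqrt n}g$.

We apply Proposition~\ref{prop:detect}. The preimage under $R$ of each of the
$m$ points found there lies within distance one of a point of $\Z^4$. With these
lattice points as sites we obtain an array $\alpha$ such that
\[
 \int_{\Gamma_0}\alpha\ge mn/2 .
\]
Since $\ell(I)+1\le2^{23n}$, the corresponding function $f$ belongs to both
$\fF(t_1,x(t_1))$ and $\fF(t_2,x(t_2))$.

Replacing an edge of $\Gamma_0$ by the corresponding piece of the world line, of
length $\lambda$ say, changes the integral by at most
$C\lambda^2\sup|\nabla\alpha|$. By the Schwarz inequality and \eqref{eq:array},
the total change is at most $C2^n\cA(I)2^{-14n}\le C2^{9n}=o(m)$. The term
$d\chi$ in \eqref{eq:gauge} contributes $o(m)$ by \eqref{eq:array2}. Hence
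Lemma~\ref{lem:paths} ii) gives
\[
 Z_{t_2}(f)-Z_{t_1}(f)\ge mn/3 .
\]
This is impossible, because $t_1$ and $t_2$ are quiet.
\end{proof}

\subsection{Proof of the Propagation Estimate}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Since $\cE\ge1$, we may assume that $\nu$ is large. Define $\delta$ by
$200N\sqrt\delta=\exp(-7(2s+1))$, and put
\[
 J=\lceil(\ln\nu)/7\rceil,\qquad n_i=22^i\lceil\sqrt\nu\,\rceil,\qquad
 \eps_i=\delta^{\,i-J/2},\qquad0\le i\le J .
\]
Then
\begin{equation}\label{eq:gain}
 (200N)^J\delta^{J/2}\le\nu^{-2s-1}.
\end{equation}
For large $\nu$ we have $n_J\le\nu/2$, because $\ln22<7/2$. Each pair
$(n_i,\eps_i)$ satisfies \eqref{eq:eps}, because $|\ln\eps_i|=O(\ln\nu)$.

Choose $r_0\ge2(N\nu^s)^{1/2}T$ so large that
$\|1_{|x|>r_0/2}\,\psi_T\|^2\le\nu^{-s}$. Let $V$ be spanned by $\fF_0$ and by
the sets $\fF(t,x)$, for all pairs $(n_i,\eps_i)$ with $i<J$, all block
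endpoints $t\in[T,2T]$, and all $|x|\le r_0$. These are finitely many functions.
We use Lemma~\ref{lem:paths} iii), \eqref{eq:length}, \eqref{eq:quiet} and
Markov's inequality. They show that, outside an event of probability at most
$C\cE\nu^{-s}$,
\begin{itemize}
\item $\cA([T,2T])\le\nu^sT$, and $|x(t)|\le r_0$ for all $t\in[T,2T]$;
\item for each $i<J$, the fraction of blocks with an endpoint that is not quiet
is at most $2^{-n_i/2}$.
\end{itemize}
We prove \eqref{eq:causal} for every trajectory with these properties.

Write $\Delta_n(\eps)=\Delta_n(\eps,[T,2T])$. We claim that, for
$(n,\eps)=(n_i,\eps_i)$ with $i<J$,
\begin{equation}\label{eq:rec}
 \Delta_{22n}(\delta\eps)\le200N\,\Delta_n(\eps)+C\nu^{s/2}2^{-n/4}T .
\end{equation}
Let $B$ be the union of the blocks that are not good. Then
$|B|\le(2^{-n/2}+\nu^s2^{-n})T\le2\cdot2^{-n/2}T$. Fix an electron $j$ and a
dyadic interval $I'\subset[T,2T]$ of length $2^{22n}$. Let $v$ be the
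displacement of $x_j$ over $I'$, and choose $e\in\mathcal N$ with
$e\cdot v\ge(1-2^{-n})|v|$.

At the block endpoints in $I'$ we rank the electrons by decreasing level. Let
$k(t)$ be the least rank held by electron $j$ at these endpoints up to time $t$.
The level of electron $j$ is at most $y_{k(t)}(t)$. Equality holds initially,
and also whenever $k$ has just decreased. Over a block $I$ in which $k$ does not
change, the increase of $y_{k(t)}(t)$ is bounded by Lemma~\ref{lem:block} if $I$
is good, and by $\sqrt2\,\ell(I)$ otherwise. Over a block in which $k$
decreases, it is bounded by the increase of the level of electron $j$, hence by
$\sqrt2\,\ell(I)$. The latter case occurs at most $N-1$ times. Therefore
\[
\begin{split}
 |v|-(1+\delta\eps)|I'|\le{}&200\,\Delta_n(\eps,I')+\sqrt2\,\ell(B\cap I')\\
 &+\sqrt2\,N\max_{I\subset I'}\ell(I)+2^{-n}\ell(I'),
\end{split}
\]
where the maximum is taken over blocks. We sum over $j$ and $I'$. If one
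maximizing block is selected in each $I'$, these blocks have total duration
$2^{-n}T$. Hence \eqref{eq:length} gives \eqref{eq:rec}.

To start the iteration we use $(y-1-\eps)_+\le y^2/\eps$ for $y\geq0$, which
gives $\Delta_{n_0}(\eps_0)\le\cA([T,2T])/\eps_0\le\delta^{J/2}\nu^sT$. By
\eqref{eq:rec} and \eqref{eq:gain},
\[
 \Delta_{n_J}(\eps_J)\le\nu^{-s-1}T+CJ(200N)^J\nu^{s/2}2^{-\sqrt\nu/4}T
 \le2\nu^{-s-1}T .
\]
Moreover $\eps_J\le\nu^{-2s-1}$. By \eqref{eq:length}, an interval $I$ of
duration $2^{n_J}\le\sqrt T$ has $\ell(I)\le C\nu^{s/2}T^{3/4}$. Hence, for all
$t,t'\in[T,2T]$,
\[
 |x_j(t)-x_j(t')|\le(1+\eps_J)|t-t'|+2\nu^{-s-1}T+C\nu^{s/2}T^{3/4}.
\]
For large $\nu$ this implies \eqref{eq:causal}.
\end{proof}

\section{Existence of Asymptotic Field Operators}\label{sec:fields}

We abbreviate $a^\#_t(h)=e^{iHt}a^\#(h_t)e^{-iHt}$, and define $\phi_t(h)$ and
$W_t(h)$ in the same way. The following proposition takes the place of Cook's
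argument.

\begin{proposition}\label{prop:cauchy}
Let $h\in\fD$ and $s>0$. There is a constant $C$ such that
\[
 \big\|K^{-1/2}\big(\phi_{t_2}(h)-\phi_{t_1}(h)\big)K^{-1/2}\big\|
 \le C(\ln t_1)^{-s},\qquad2\le t_1\le t_2 .
\]
\end{proposition}

\begin{proof}
The operator in question is bounded and self-adjoint, $s$ is arbitrary, and we
may sum over dyadic intervals. So it suffices to show that
\begin{equation}\label{eq:dyadic}
 \big|\sprod{\psi}{(\phi_{t_2}(h)-\phi_{t_1}(h))\psi}\big|\le C\cE\nu^{-s}
\end{equation}
for normalized $\psi\in D(H)$, large $\nu$, and $T=2^\nu\le t_1\le t_2\le2T$.

Let $\delta=\nu^{-2s}$. Choose a maximal $\delta$-separated subset of the unit
sphere, and let $O_a$ be the caps of radius $2\delta$ about its $O(\delta^{-2})$
points. Let $\chi_a$ be a partition of unity subordinate to these caps, with
derivatives of order $l$ of size $O(\delta^{-l})$. Put
$h_a(k)=\chi_a(k/|k|)h(k)$. Then $h=\sum_ah_a$ and $\|h_a\|\le C\delta$. The
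phase in \eqref{eq:Af} has gradient $x-tk/|k|$. Two integrations by parts give
\begin{equation}\label{eq:nonstat}
 |A_{h_a}(t,x)|\le C\delta^{-8}t^{-2}\qquad\text{if }\
 \operatorname{dist}(x/t,O_a)\ge\delta^2 .
\end{equation}
We also have the standard bound $|A_h(t,x)|\le C/t$ for all $x$; see
\cite[Lemma~2]{FGS}.

We apply Theorem~\ref{thm:prop} with exponent $4s$ and $\fF_0=\{h_a\}$, and
Lemma~\ref{lem:paths} iv) with $\fF(x)=\fF_0$ and $S=1/\delta$. Outside an event
$B$ with $\Prob(B)\le C\cE\delta$, we then have
\begin{gather}
 |x_j(t)-x_j(t')|\le|t-t'|+\delta^2T\qquad\text{for all }j,t,t',\label{eq:g1}\\
 |Z_{t_1}(h_a)|+|Z_{t_2}(h_a)|\le C\sqrt\delta\qquad\text{for all }a.\label{eq:g2}
\end{gather}

Consider a trajectory outside $B$. We say that electron $j$ {\em visits} $O_a$
if $|x_j(t)/t-\xi|<\delta^2$ for some $t\in[T,2T]$ and some $\xi\in O_a$. Suppose
that $(t,\xi)$ and $(t',\xi')$ are two visits by the same electron. By
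\eqref{eq:g1}, $|t\xi-t'\xi'|\le|t-t'|+5\delta^2T$, and so
\[
 tt'|\xi-\xi'|^2=|t\xi-t'\xi'|^2-(t-t')^2\le35\,\delta^2T^2 .
\]
Thus $|\xi-\xi'|\le6\delta$, and at most $CN$ caps are visited altogether. For
these caps we use \eqref{eq:g2}. For all other caps we use
Lemma~\ref{lem:paths} ii) and \eqref{eq:nonstat}. With $\ell=\ell([T,2T])$ it
follows that
\[
 |Z_{t_2}(h)-Z_{t_1}(h)|\le C\sqrt\delta+C\delta^{-10}T^{-2}\ell
 \qquad\text{outside }B .
\]
On $B$ we use the bound $|Z_{t_2}(h)-Z_{t_1}(h)|\le C\ell/T$. By
\eqref{eq:length} and Lemma~\ref{lem:paths} iii), $\Ex\,\ell^2\le C\cE T^2$.
Hence
\[
 \Ex\,|Z_{t_2}(h)-Z_{t_1}(h)|
 \le C\sqrt\delta+C\delta^{-10}T^{-1}\sqrt{\cE}+C\sqrt{\cE\,\Prob(B)}
 \le C\cE\sqrt\delta .
\]
By Lemma~\ref{lem:paths} i) this proves \eqref{eq:dyadic}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2), and let $g,h\in L^2_\omega$.
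\begin{itemize}
\item[i)] For every $\psi\in D(K^{1/2})$ the limit
\[
 a_+^\#(h)\psi=\lim_{t\to\infty}e^{iHt}a^\#(h_t)e^{-iHt}\psi
\]
exists, and $\|a_+^\#(h)K^{-1/2}\|\le C\|h\|_\omega$.
\item[ii)] If $h\in\fD$, $\rho>1/2$ and $s>0$, then \eqref{eq:rate} holds.
\item[iii)] The relations
\[
 [a_+(g),a_+^*(h)]=(g,h),\qquad[a_+(g),a_+(h)]=[a_+^*(g),a_+^*(h)]=0
\]
hold as quadratic forms on $D(K^{1/2})$. On this domain,
$e^{-iHt}a_+^\#(h)e^{iHt}=a_+^\#(h_t)$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with ii). Let $h\in\fD$. Insert $f=\lambda h$ in \eqref{eq:shift} and
differentiate at $\lambda=0$. For $\varphi,\psi\in D(H)$ this gives
\begin{equation}\label{eq:comm}
 i\sprod{H\varphi}{\phi(h_t)\psi}-i\sprod{\phi(h_t)\varphi}{H\psi}
 =\sprod{\varphi}{C_t\psi},
\end{equation}
where $C_t=\phi(i\omega h_t)+\sum_jA_h(t,x_j)\cdot\pi_j$. The operators
$C_tK^{-1/2}$ and $\phi(h_t)K^{-1/2}$ are bounded uniformly in $t$. If
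$\psi\in D(K^{3/2})$, then \eqref{eq:comm} shows that $\phi(h_t)\psi\in D(H)$ and
that $H\phi(h_t)\psi=\phi(h_t)H\psi-iC_t\psi$. So $K\phi_t(h)K^{-3/2}$ is
bounded uniformly in $t$.

Let $Y=\phi_{t_2}(h)-\phi_{t_1}(h)$, where $2\le t_1\le t_2$. By
Proposition~\ref{prop:cauchy}, for every $s'>0$,
\[
 \|YK^{-3/2}\|^2\le\|K^{-1/2}YK^{-3/2}\|\,\|K^{1/2}YK^{-3/2}\|
 \le C(\ln t_1)^{-2s'}.
\]
Let $1/2<\rho\le3/2$. Splitting the spectrum of $K$ at $E\ge1$, we find
\[
 \|YK^{-\rho}\|\le CE^{3/2-\rho}(\ln t_1)^{-s'}+CE^{1/2-\rho}.
\]
We take for $E$ a large power of $1+\ln t_1$, and then choose $s'$ large. This
gives $\|YK^{-\rho}\|\le C(\ln t_1)^{-s}$. Since $a(h)$ and $a^*(h)$ equal
$(\phi(h)\pm i\phi(ih))/\sqrt2$, the operators $a_t^\#(h)K^{-\rho}$ converge in
norm at the rate \eqref{eq:rate}.

Statement i) follows from this by approximation of $h$ and $\psi$, because
$\|a_t^\#(h)K^{-1/2}\|\le C\|h\|_\omega$ uniformly in $t$. The commutation
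relations in iii) hold at every finite time and pass to the limit by i). The
last identity follows from
$e^{-iHt}a^\#_{t'}(h)e^{iHt}=a^\#_{t'-t}(h_t)$ as $t'\to\infty$.
\end{proof}

{\em Remark.} The corresponding statements for $t\to-\infty$ follow by time
reversal, which only replaces $\kappa(k)$ by $\kappa(-k)$.

\medskip
For products of field operators we need the higher order estimates
\begin{equation}\label{eq:higher}
 \|a^\#(h_1)\cdots a^\#(h_n)K^{-n/2}\|\le C_n\prod_{i=1}^n\|h_i\|_\omega,
 \qquad n\ge1 .
\end{equation}
They are contained in \cite[Lemmas~5 and 17]{FGS} for all potentials considered
in that paper, in particular for the Coulomb potentials of atoms and molecules.

\begin{theorem}\label{thm:many}
Assume (A1), (A2) and \eqref{eq:higher}, and let $a_+^\#(h)$ denote the closure
of the operator in Theorem~\ref{thm:main}. Let $h_1,\dots,h_n\in L^2_\omega$ and
$\psi\in D(K^{n/2})$. Then $\psi$ is in the domain of
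$a_+^\#(h_1)\cdots a_+^\#(h_n)$, and
\[
 a_+^\#(h_1)\cdots a_+^\#(h_n)\psi
 =\lim_{t\to\infty}e^{iHt}a^\#(h_{1,t})\cdots a^\#(h_{n,t})e^{-iHt}\psi .
\]
The bound \eqref{eq:higher} holds with $a_+^\#$ in place of $a^\#$.
\end{theorem}

\begin{proof}
We use induction over $n$, the case $n=1$ being Theorem~\ref{thm:main}. Suppose
first that $h_i\in\fD$ and $\psi\in C^\infty(H)=\bigcap_lD(K^l)$. For $h\in\fD$
the function $t\mapsto e^{-iHt}a_+^\#(h)\psi=a_+^\#(h_t)\psi_t$ is smooth. Hence
$a_+^\#(h)$ preserves $C^\infty(H)$, and
$\varphi=a_+^\#(h_2)\cdots a_+^\#(h_n)\psi$ belongs to this space. Put
$\xi(t)=a_t^\#(h_2)\cdots a_t^\#(h_n)\psi-\varphi$. Then
\[
 \|a_t^\#(h_1)\xi(t)\|^2\le\|\xi(t)\|\,\big\|a_t^\#(h_1)^*a_t^\#(h_1)\xi(t)\big\| .
\]
The first factor tends to zero by the induction hypothesis, and the second is
bounded by \eqref{eq:higher}. Since $a_t^\#(h_1)\varphi\to a_+^\#(h_1)\varphi$,
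the assertion follows in this case.

In general we approximate the $h_i$ in $L^2_\omega$ and $\psi$ in $D(K^{n/2})$.
By \eqref{eq:higher} the approximation is uniform in $t$. So the limit exists,
obeys the same bound, and depends continuously on the $h_i$ and on $\psi$. The
same is true of the product of the last $n-1$ factors. Since $a_+^\#(h_1)$ is
closed, the limit equals $a_+^\#(h_1)\cdots a_+^\#(h_n)\psi$.
\end{proof}

\section{Weyl Operators}\label{sec:weyl}

For non-relativistic electrons, the asymptotic Weyl operators were constructed
in \cite[Theorem~15]{FGS} under the assumption that the potential is confining.
This assumption can now be dropped.

\begin{theorem}\label{thm:weyl}
Assume (A1) and (A2). For every $h\in L^2_\omega$ the strong limit
\[
 W_+(h)=\lim_{t\to\infty}e^{iHt}W(h_t)e^{-iHt}
\]
exists on $\cH$ and is unitary, and
$W_+(g)W_+(h)=e^{-i\Ima(g,h)/2}\,W_+(g+h)$. If $h\in\fD$, then
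$\phi_+(h)=(a_+(h)+a_+^*(h))/\sqrt2$ is essentially self-adjoint on $D(H)$, and
its closure satisfies $W_+(h)=e^{i\phi_+(h)}$.
\end{theorem}

\begin{proof}
Let $h\in\fD$ and $\psi\in D(H)$. We apply \eqref{eq:comm} with both vectors
equal to $\psi_t$ and let $t\to\infty$. This gives
\[
 \big|\sprod{K\psi}{\phi_+(h)\psi}-\sprod{\phi_+(h)\psi}{K\psi}\big|
 \le C\|K^{1/2}\psi\|^2 .
\]
Moreover $\phi_+(h)$ is symmetric and $K$-bounded. As in \cite{FGS}, Nelson's
commutator theorem \cite[Theorem~X.37]{RS} shows that it is essentially
self-adjoint on $D(H)$. On this core, $\phi_t(h)\to\phi_+(h)$ strongly. This
implies strong resolvent convergence, and hence $W_t(h)\to e^{i\phi_+(h)}$
strongly \cite[Theorems~VIII.25 and VIII.21]{RS}.

By the Weyl relations,
\[
 \|(W_t(g)-W_t(h))K^{-1/2}\|\le C(1+\|h\|)\,\|g-h\|_\omega
\]
uniformly in $t$. So the strong limit exists for all $h\in L^2_\omega$. It is
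isometric, and the Weyl relations pass to the limit. In particular $W_+(-h)$ is
the inverse of $W_+(h)$.
\end{proof}

\appendix

\section{Construction of the Test Waves}\label{app:waves}

\begin{proof}[Proof of Lemma~\ref{lem:waves}]
Fix a real function $\varphi\in C_0^\infty((1,2))$ with integral one, and let
\[
 F(y)=\int\varphi(\lambda)\sin(\lambda y)\,d\lambda .
\]
This is an odd Schwartz function. Hence $|F(y)|\le C\zeta(|y|)$, and
$\int_\R F(y)y^{-1}dy=\pi$. Fix also $\vartheta\in C_0^\infty((-3,3))$ with
$0\le\vartheta\le1$ and $\vartheta=1$ on $[-2,2]$. Choose a $\Lambda^{-1}$-dense
subset of $\cW_M$ with $O(M^4\Lambda^4)$ elements. For each $w'$ in this set,
define a tangent vector field on the unit sphere by
\[
 b(\xi)=\vartheta\big(\Lambda(w_0'-\xi\cdot\vec w')\big)
 \big(\vec w'-(\xi\cdot\vec w')\xi\big).
\]
It is concentrated near the Cherenkov cone of $w'$. Let $\cT$ consist of $0$ and
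the waves with $c_0=0$ and $c(k)=\varphi(|k|)\,b(k/|k|)$. In polar coordinates,
\begin{equation}\label{eq:plane}
 \alpha(t,x)=\int_{S^2}d\xi\;F'(t-\xi\cdot x)\,b(\xi)\cdot dx .
\end{equation}

i) We have $|b|\le M$. Since $|\vec w'|\ge1/2$, the support of $b$ has area at
most $24\pi/\Lambda$.

ii) Given $w\in\cW_M$, choose $w'$ with $|w-w'|\le1/\Lambda$. Let $B(z)$ be the
integral of $b(\xi)\cdot\vec w$ over the azimuthal angle on the circle
$\xi\cdot\vec w=z|\vec w|$. By \eqref{eq:plane},
\[
 \int_{-r}^r\alpha(yw)\cdot w\,dy
 =\int_{-1}^1B(z)\,\frac{2F\big(r(w_0-z|\vec w|)\big)}{w_0-z|\vec w|}\,dz .
\]
As $r\to\infty$, this converges to $2\pi B(w_0/|\vec w|)/|\vec w|$. On the circle
$\xi\cdot\vec w=w_0$ the factor $\vartheta$ equals one. There, the part
$\vec w_\perp$ of $\vec w$ orthogonal to $\xi$ satisfies
$|\vec w_\perp|^2=|\vec w|^2-w_0^2\ge|\vec w|/2\ge1/4$. Since $\Lambda\ge4$,
\[
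 b(\xi)\cdot\vec w\ge|\vec w_\perp|^2-|\vec w_\perp|/\Lambda
 \ge|\vec w_\perp|^2/2\ge|\vec w|/4 .
\]
So the limit is at least $\pi^2>3$.

iii) For $|X|\le3$ the bounds are trivial, and for $|t|>2|x|$ the integral
\eqref{eq:plane} decays rapidly. In the remaining region $r=|x|$ is at least one
and comparable to $|X|$. Now let $B(z)$ be the azimuthal integral of $b$ on the
circle $\xi\cdot x=zr$. The functions $B$ and $B'$ are bounded on $(-1,1)$,
uniformly in $x$, because $b$ is smooth and, at the poles, the first-order terms
cancel in the azimuthal integral. The coefficient vector of $\alpha$ equals
\[
\begin{split}
 \int_{-1}^1F'(t-rz)B(z)\,dz={}&\frac{F(t+r)B(-1)-F(t-r)B(1)}{r}\\
 &+\frac1r\int_{-1}^1F(t-rz)B'(z)\,dz .
\end{split}
\]
The last term is $O(r^{-2})$, since $F$ is integrable. One of the numbers
$|t\pm r|$ equals $u(X)$, and the other is at least $r$. This proves
\eqref{eq:decay2}. Both $\nabla\alpha(X)$ and $(\alpha,\alpha'(\cdot-X))$ are
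integrals of the form \eqref{eq:plane}, with other Schwartz functions $F$ and
other smooth functions $b$. The same computation gives \eqref{eq:decay1}.
\end{proof}

\section{Flatness at Most Scales}\label{app:flat}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
By scaling we may assume that $g=1$. Put $M_0=80L$, so that $M=3M_0$, and put
$\eta'=\eta/9$ and $\sigma=\eta'/(3M_0)$.

\medskip\noindent
{\em Step 1: Choice of the points.} For a finite measure $\lambda$ on $\R$, the
maximal inequality says that the set of all $a$ with
$\sup_{r>0}\lambda([a-r,a+r])/r>y$ has measure at most $4\lambda(\R)/y$. We apply
it to the image of $\mu$ under $\theta$, restricted to $[-2,2]$, and to the image
of $\mu_-$. Together with \eqref{eq:chain} it yields a set $G\subset(0,1)$ of
measure at least $4/5$ such that
\begin{equation}\label{eq:max}
 \mu(|\theta-a|\le r)\le M_0r,\qquad\mu_-(|\theta-a|\le r)\le r/5
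\end{equation}
for all $a\in G$ and $r>0$. We remove from $G$ the levels of the vertices of
$\Gamma$. Every point with level in $G$ has property i).

The chain crosses a level $a\in G$ at finitely many points, which we count with
multiplicity. Letting $r\to0$ in \eqref{eq:max}, we see that there are at most
$M_0$ of them. We give a crossing the sign $+1$ if $\theta$ increases, and $-1$
if it decreases. The signs add up to $\Phi(a)\ge1$.

For $y>0$, join two crossings if their distance is less than $y$, and call the
connected components {\em $y$-clusters}. As $y$ decreases the clusters split.
When a cluster of positive total sign splits, one of its parts has positive
total sign. So we can choose a crossing $p$ {\em whose $y$-cluster has positive
total sign for every $y>0$.}

\medskip\noindent
{\em Step 2: Straight pieces.} Let $b\ge1$ be an integer, to be fixed in Step 3.
For $k\ge b$ put $r=2^{-k}$ and $\rho=2^br\le1$. Parametrize each arc $\gamma$
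of $\Gamma$ by arclength, starting at $0$, and cut it at the multiples of $\rho$.
We only keep the pieces that meet $\{|\theta|\le2\}$. They are contained in the
pieces kept for $\rho=1$, and these lie in $\{|\theta|\le4\}$ and have total
length at most $4L$. In particular there are at most $4L/\rho+N$ pieces.

Continue $\gamma$ as a constant beyond its end, and let $\gamma_\rho$ be its
piecewise affine interpolation with mesh $\rho$. A piece is {\em straight} if it
has length $\rho$ and $|\gamma-\gamma_\rho|\le\sigma r$ on it. Otherwise it is
{\em rough}. Let $N_k$ be the number of rough pieces. We claim that
\begin{equation}\label{eq:carleson}
 \sum_{k\ge b}2^{b-k}N_k\le C(N,L,b,\sigma).
\end{equation}
Pieces shorter than $\rho$ contribute at most $2N$. Fix $b'$ with
$2^{-b'}\le\sigma/2$, and let $\rho'=2^{-b'}r$. Then
$|\gamma-\gamma_{\rho'}|\le\sigma r/2$. On a rough piece of length $\rho$ we
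therefore have $\sup|\gamma_{\rho'}-\gamma_\rho|\ge\sigma r/2$, and the Schwarz
inequality gives
\[
 \int_{\rm piece}|\gamma_{\rho'}'-\gamma_\rho'|^2\ge\frac{\sigma^2r^2}{4\rho}
 =\sigma^24^{-b-1}\rho .
\]
The derivatives $\gamma_\rho'$ are the dyadic averages of $\gamma'$. The
differences of successive averages are orthogonal on each interval between
consecutive integers. Hence the sum of the left side over all pieces and all $k$
is at most $4L(b+b')$. This proves \eqref{eq:carleson}.

\medskip\noindent
{\em Step 3: Exceptional scales.} Let $a\in G$. We call $k$ {\em exceptional}
for $a$ if $k<b$, or if one of the following holds.
\begin{itemize}
\item[(a)] Some point of a rough piece has level within $2r$ of $a$.
\item[(b)] Some endpoint of a piece has level within $4r$ of $a$.
\item[(c)] There are two straight pieces whose chords cross the level $a$ and lie
on non-parallel lines $P_1(y)$, $P_2(y)$, parametrized by the level $y$, such
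that $|P_1(y)-P_2(y)|$ attains its minimum within $4r$ of $a$.
\item[(d)] Two crossings of the level $a$ have distance between $\eta'r$ and
$4M_0r$, endpoints included.
\end{itemize}
For fixed $k\geq b$, the levels with property (a) have measure at most
$6\rho N_k$. Those with property (b) have measure at most $16r(4L/\rho+N)$. As
for (c), suppose that the first piece crosses some level $a_1\in G$. Every piece
that shares a level with it lies in $\{|\theta-a_1|\le3\rho\}$. By
\eqref{eq:max}, at most $3M_0$ straight pieces do so. So the levels with
property (c) have measure at most $8r\cdot3M_0\cdot4L/\rho$. For fixed $a$,
property (d) holds for at most $M_0^2(1+\log_2(4M_0/\eta'))$ values of $k$. With
\eqref{eq:carleson} we conclude that
\[
 \int_G\#\{k\le k_1:\ k\text{ is exceptional for }a\}\,da
 \le C(N,L)\,2^{-b}k_1+C(N,L,b,\eta).
\]
We choose first $b$, and then $k_1$, so large that the right side is at most
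$\beta k_1/4$. The levels $a\in G$ with at most $\beta k_1$ exceptional scales
then have measure at least $4/5-1/4>1/2$.

\medskip\noindent
{\em Step 4: Flatness.} Let $a\in G$, let $p$ be as in Step 1, and suppose that
$k$ is not exceptional for $a$. We show that $\Gamma$ is $\eta$-flat at $(p,r)$.

The ball $B(p,r)$ lies in $\{|\theta-a|<\sqrt2\,r\}\subset\{|\theta|\le2\}$.
Consider a piece that meets it. By (a) this piece is straight, so its chord
contains a point with level within $2r$ of $a$. By (b) the chord crosses all
levels in $[a-4r,a+4r]$. We write it as $P(y)=P(a)+(y-a)w$, where $\theta(w)=1$.
Let $Y(y)$ be the point of the piece that has the same parameter value as $P(y)$
has on the chord. Then $|Y(y)-P(y)|\le\sigma r$.

We take the subarcs $Y([a-2r,a+2r])$, one for each piece that meets the ball.
The rest of such a piece satisfies $|\theta-a|\ge2r-\sqrt2\,\sigma r>\sqrt2\,r$,
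and so misses the ball. The subarcs lie in $\{|\theta-a|\le3r\}$, so their total
length is at most $3M_0r$. Since $\gamma_\rho$ is $1$-Lipschitz, each of them has
length at least $4r|w|\ge2\sqrt2\,r$. Hence there are at most $2M_0$ of them,
and $|w|\le M_0$ for each.

The crossings of the level $a$ by one of these pieces lie on its subarc, within
distance $\sigma r+\sqrt2\,\sigma r|w|\le\eta'r$ of $P(a)$. Their signs add up to
$+1$ if $y$ increases along the piece, and to $-1$ otherwise. Their distance from
$p$ is at most $r+3M_0r\le4M_0r$, and hence, by (d), less than $\eta'r$.
Conversely, a crossing at distance less than $\eta'r$ from $p$ lies on a piece
that meets the ball. By (d) again, the crossings at distance less than $\eta'r$
from $p$ form exactly the $\eta'r$-cluster of $p$. Its total sign is positive.
Therefore $y$ increases along more subarcs than it decreases.

Let $P_1$, with direction $w$, be the chord of a piece along which $y$ increases,
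and let $P_2$ be any other of the chords under consideration. Then
$|P_1(a)-p|\le2\eta'r$ and $|P_1(a)-P_2(a)|\le4\eta'r$. The function
$|P_1(y)-P_2(y)|^2$ is either constant or of the form $c_1+c_2(y-y_*)^2$, with
$c_1,c_2\ge0$ and, by (c), $|y_*-a|\ge4r$. In both cases
$|P_1(y)-P_2(y)|\le6\eta'r$ for $|y-a|\le2r$. Thus every subarc satisfies
\[
 |Y(y)-p-(y-a)w|\le(\sigma+6\eta'+2\eta')r\le\eta r .
\]

It remains to show that $w\in\cW_M$. Along the subarc that belongs to $P_1$, the
increment of the time coordinate is at least $-3r/5$ by \eqref{eq:max}, and it is
at most $4rw_0+2\sigma r$. Hence $w_0\ge-1/4$, and
\[
 |\vec w|\ge e\cdot\vec w=1+w_0\ge|w_0|+1/2 .\qedhere
\]
\end{proof}

\end{document}
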